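# Kernelization dichotomies for hitting minors in vertex-weighted graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal F$ be a finite family of graphs with a planar member. We prove that $\mathcal F$-Minor Deletion with arbitrary vertex weights has a polynomial kernel in the number of deleted vertices, which answers a question of Włodarczyk. For connected $\mathcal F$ and weights bounded by a constant, we lift this kernel to modulators to bounded elimination distance to $\mathcal F$-minor-free graphs.

Bougeret, Brandwein, and Sau showed that elimination distance is the exact boundary for polynomial kernels when the forbidden minors are biconnected. We show that, with small weights, it is the boundary for many more families, including those defining $d$-Pseudoforest Deletion and Treedepth-$\tau$ Vertex Deletion. For Pathwidth-$\tau$ Vertex Deletion we obtain the dichotomy without weights. Finally, we answer their question about disconnected minors in the negative: Genus-$g$ Vertex Deletion has no polynomial kernel even for a modulator to disjoint copies of $K_5$. All lower bounds assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$.

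## 1 Introduction

For a fixed finite family $\mathcal F$ of graphs, $\mathcal F$-Minor Deletion asks for a small vertex set whose removal leaves no member of $\mathcal F$ as a minor. When $\mathcal F$ contains a planar graph, the problem has a polynomial kernel in the solution size [10, 15]. Much subsequent work looks for smaller parameters that still allow polynomial kernels. The usual candidates are the sizes of *$\mathcal C$-modulators*, that is, sets $X$ with $G-X\in\mathcal C$ for a minor-closed class $\mathcal C$.

For Vertex Cover, the classes that work are those of bounded bridge-depth [5]. For Feedback Vertex Set, they are those of bounded elimination distance to forests [6]. Write $\mathrm{ed}_{\mathcal F}$ for the elimination distance to $\mathcal F$-minor-free graphs. Building on Jansen and Pieterse [17], Bougeret, Brandwein, and Sau [4] lifted solution-size kernels to modulators to bounded $\mathrm{ed}_{\mathcal F}$, for every family of connected graphs. They deduced that bounded $\mathrm{ed}_{\mathcal F}$ is the exact boundary for families of biconnected graphs on at least three vertices with a planar member, and for two further kinds of families. They left open the other connected families, and whether their lifting theorem needs connectivity.

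Two recent papers address the first question. Greilhuber and Sharma [14] gave a polynomial kernel for Component Order Connectivity with a modulator to caterpillar forests, so the boundary is different there. Ghazy, Greilhuber, and Hartmann [13] derived lower bounds from blocking sets. In particular, they ruled out polynomial kernels for Pathwidth-$\tau$ Vertex Deletion with a modulator to pathwidth $\tau+1$.

Much less is known with weights, even for the solution size. In **Weighted $\mathcal F$-Minor Deletion** we are given a graph $G$, weights $w\colon V(G)\to\mathbb N$ in binary, and integers $k$ and $W$. We seek a solution $S$ with $|S|\le k$ and $w(S)\le W$. Etscheid et al. [9] gave a polynomial kernel in $k$ for Vertex Cover. Włodarczyk [21] noted that this was the only known case, and asked whether every family with a planar member admits one.

**Our results.** We first answer that question.

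**Theorem 1.1.** *For every finite family $\mathcal F$ containing a planar graph, Weighted $\mathcal F$-Minor Deletion has a polynomial kernel parameterized by $k$.*

For structural parameters we consider **$\omega$-Weighted $\mathcal F$-Minor Deletion**. Here the weights lie in $\{1,\dots,\omega\}$ for a constant $\omega$, and only the total weight of the solution is bounded. The case $\omega=1$ is the usual problem. Modulators are part of the input.

**Theorem 1.2.** *Let $\mathcal F$ be a finite family of connected graphs containing a planar graph. For all $\omega\ge1$ and $\eta\ge0$, $\omega$-Weighted $\mathcal F$-Minor Deletion has a polynomial kernel in the size of a modulator to graphs with $\mathrm{ed}_{\mathcal F}\le\eta$.*

To state the converse, let $L$ be a connected graph with a left and a right terminal, possibly equal. An *$L$-chain* is a sequence of copies of $L$ in which each right terminal is identified with the next left terminal. An *$L$-bouquet* is obtained from any number of $L$-chains by identifying one end of each. We call $\mathcal F$ *branching* if it contains no path and, whenever all $L$-chains are $\mathcal F$-minor-free, so are all $L$-bouquets.

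**Theorem 1.3.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. Let $\mathcal F$ be a finite family of connected graphs containing a planar graph, and suppose that one of the following holds:*

1. *$\mathcal F$ is branching;*
2. *$\mathcal F$ contains a star but no path;*
3. *$\mathcal F$ contains a path but no star.*

*Then there is $\omega_0$ with the following property. For every $\omega\ge\omega_0$ and every minor-closed class $\mathcal C$, $\omega$-Weighted $\mathcal F$-Minor Deletion has a polynomial kernel in the size of a $\mathcal C$-modulator if and only if $\mathcal C$ has bounded $\mathrm{ed}_{\mathcal F}$.*

The graphs $K_1$, $K_2$, and $P_3$ count as both paths and stars. Families of biconnected graphs on at least three vertices are branching, since their classes are closed under gluing at a vertex. So are the obstruction sets for $d$-pseudoforests and for elimination distance at most $d$ to forests: these classes contain all forests, and they contain all $L$-chains only if $L$ is a tree. Case 3 holds with $\omega_0=2$ and covers Treedepth-$\tau$ Vertex Deletion for $\tau\ge2$, as well as hitting $P_r$ for $r\ge4$.

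For pathwidth no weights are needed. This turns the lower bound of [13] into a complete classification.

**Theorem 1.4.** *Assume $\mathsf{NP}\not\subseteq\mathsf{coNP/poly}$. For every $\tau\ge1$ and every minor-closed class $\mathcal C$, Pathwidth-$\tau$ Vertex Deletion has a polynomial kernel in the size of a $\mathcal C$-modulator if and only if $\mathcal C$ has bounded elimination distance to graphs of pathwidth at most $\tau$.*

Neither the bound on the weights nor connectivity can be dropped from Theorem 1.2.

**Theorem 1.5.** *Unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$, the following problems have no polynomial kernel in the size of the modulator:*

1. *Feedback Vertex Set with weights at most $|V(G)|$ and a modulator to elimination distance one to forests;*
2. *for each $g\ge1$, unweighted vertex deletion to orientable genus at most $g$, with a modulator to disjoint copies of $K_5$;*
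3. *for each $g\ge1$, unweighted vertex deletion to cyclomatic number at most $g$, with a modulator to disjoint triangles.*

The third problem has a polynomial kernel in the solution size. Hence the lifting theorem of [4] fails for disconnected families, and so does the treedepth kernel of [17].

We do not settle the unit-weight classification for all connected families: the lower bounds in Theorem 1.3 use weights in general.

**Organization.** Section 2 summarizes the techniques and Section 3 gives preliminaries. Section 4 derives Theorem 1.2 from two ingredients, which are proved in Sections 5 and 6. Section 7 contains the lower bounds, and Section 8 lists open problems.

## 2 Summary of our techniques

We follow the scheme of [17, 4]. We reduce the number of components of $G-X$, move one vertex of each component into $X$, and repeat. After $\eta$ rounds, $X$ is a solution. Two ingredients are needed.

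**Ingredient 1: the weighted kernel by solution size.** The kernel of Fomin et al. [10] ends with protrusion replacement, which is unavailable for arbitrary weights. We keep their idea of a *near-protrusion*, a component with boundedly many surviving neighbors in every small solution. Instead of shrinking a near-protrusion, we describe it by a table of polynomial size. As in [9], the theorem of Frank and Tardos then shortens the numbers.

**Ingredient 2: bounding minimal blocking sets.** Suppose that every optimal solution of a component leaves a fragment that is dangerous in combination with $X$. We must show that boundedly many vertices of $X$ already witness this. For unit weights this is the Main Lemma of [4], which extends a long argument in [17]. We strengthen the statement by allowing a bounded excess over the optimum and a constraint on boundedly many labels. The stronger statement has a short inductive proof.

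For the lower bounds, we show that a gadget with a large minimal blocking set may have boundedly many vertices of its own in the modulator. Most of our gadgets come from the first piece of a necklace that cannot be repeated without creating a forbidden minor.

## 3 Preliminaries

Graphs are finite and simple. Let $h$ be the maximum number of vertices of a member of $\mathcal F$, so that $K_{h,h}$ has an $\mathcal F$-minor. We write *$\mathcal F$-free* for $\mathcal F$-minor-free. A *solution* of $G$ is a set $S$ such that $G-S$ is $\mathcal F$-free, and $\mathrm{opt}(G)$ is the minimum weight of a solution.

The value $\mathrm{ed}_{\mathcal F}(G)$ is the maximum of its values on the components of $G$. For connected $G$, it is $0$ if $G$ is $\mathcal F$-free, and $1+\min_v\mathrm{ed}_{\mathcal F}(G-v)$ otherwise.

We use the following facts for a fixed family $\mathcal F$ with a planar member.

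- Graphs of bounded $\mathrm{ed}_{\mathcal F}$ have bounded treewidth [19], and $\mathcal F$-freeness can be tested in polynomial time [20].
- On graphs of bounded treewidth, the minimum weight of a vertex set with a fixed MSO property can be computed in polynomial time, also when its cardinality is prescribed [1].
- Unweighted $\mathcal F$-Minor Deletion has a deterministic constant-factor approximation [15].
- It is NP-hard if there are infinitely many $\mathcal F$-free graphs [18], and polynomial-time solvable otherwise. Hence a polynomial compression into any language in NP yields a polynomial kernel. If the output needs a modulator, we take all its vertices.

**Labeled graphs.** In a *labeled graph* each vertex carries a finite set of labels. A labeled graph $Q$ is a *minor* of $G$ if it has a minor model in which every label of a vertex of $Q$ occurs in the corresponding branch set. We call $Q$ *$p$-small* if it has at most $p$ vertices and at most $p$ distinct labels. The empty graph is allowed. For $A\subseteq V(G)$, let $G\langle A\rangle$ be $G[A]$ with each vertex additionally labeled by its neighbors outside $A$.

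The next two lemmas are variants of arguments in [17].

**Lemma 3.1.** *Let $Q$ be a $p$-small minor of a labeled graph $G$.*

*(a) There is a model of $Q$ such that, for every $U\subseteq V(G)$, the branch sets minus $U$ can be split into at most $p(2|U|+1)$ connected parts in total.*

*(b) Let $A\subseteq V(G)$ with $|N(A)|\le u$. There is a $p(2u+1)$-small minor $Q'$ of $G\langle A\rangle$, using only labels of $Q$ and vertices of $N(A)$ as labels, with the following property. If a labeled graph $G'$ contains $G-A$, and $Q'$ is a minor of $G'\langle A'\rangle$ for a set $A'$ disjoint from $V(G-A)$, then $Q$ is a minor of $G'$. If $G[A]$ is connected, $Q'$ can be chosen connected.*

*Proof.* (a) In each branch set, choose one vertex for each incident edge of $Q$ and one for each required label. Shrink the branch set to a minimal nonempty tree containing these vertices. This tree has maximum degree at most $2p$, so each deleted vertex creates at most $2p$ new parts.

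(b) Apply (a) with $U=N(A)$. Every part lies inside $A$ or is disjoint from it. Form $Q'$ from $G\langle A\rangle$ by contracting the parts inside $A$ and deleting the other vertices. Keep all edges between parts and all permitted labels. Given a model of $Q'$ in $G'\langle A'\rangle$, replace each such part by its branch set. All adjacencies and labels used by the model of $Q$ are retained.

If $G[A]$ is connected, first enlarge the parts until they cover $A$. If there are no parts inside $A$, take $Q'=K_1$. ∎

For $X\subseteq V(G)$, a *fragment* is a connected labeled graph with at most $h(2h+1)$ vertices and at most $h$ distinct labels, all from $X$. There are polynomially many fragments in $|X|$. Put $\theta(X)=h(2|X|+1)$. A component $K$ of $G-X$ *contains* a fragment if the fragment is a minor of $G\langle K\rangle$.

**Lemma 3.2.** *Let $K$ be a component of $G-X$ such that $G-K$ is $\mathcal F$-free. If every fragment contained in $K$ is contained in more than $\theta(X)$ other components of $G-X$, then $G$ is $\mathcal F$-free.*

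*Proof.* We have $|N(K)|<h$. Otherwise $K$ contains a one-vertex fragment with $h$ labels, and $G-K$ has a $K_{h,h}$-minor.

Suppose that $G$ has an $\mathcal F$-minor. By Lemma 3.1(a), some model meets at most $\theta(X)$ components of $G-X$. Let $G_0$ be induced by $X$, $K$, and these components. Apply Lemma 3.1(b) to $G_0$ with $A=V(K)$. The resulting fragment is contained in a component outside $G_0$. Thus $G-K$ has an $\mathcal F$-minor, a contradiction. ∎

## 4 Proof of Theorem 1.2 assuming the two ingredients

The first ingredient is Theorem 1.1. To state the second, fix $\omega$ and a family $\mathcal F$ of connected graphs. A *task* with parameters $(\eta,j,p)$, where $p\ge h$, is a tuple $(C,\mathcal Q,\Pi,k)$ as follows.

- $C$ is a labeled graph with weights in $\{1,\dots,\omega\}$ and $\mathrm{ed}_{\mathcal F}(C)\le\eta$.
- $\mathcal Q$ is a set of connected labeled graphs on at most $p$ vertices. It is *saturated*: every set of $p$ labels occurring in $C$ includes the label set of a one-vertex member of $\mathcal Q$.
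- $\Pi$ is a set of labeled graphs on at most $p$ vertices, not necessarily connected, which use at most $p$ labels altogether.
- $k$ is an integer with $k\le\mathrm{opt}(C)+j$.

For a label set $B$, let $\mathcal Q[B]$ consist of the members of $\mathcal Q$ that use only labels from $B$. A set $Y\subseteq V(C)$ is *$B$-feasible* if $w(Y)\le k$ and $C-Y$ has no minor in $\mathcal F\cup\Pi\cup\mathcal Q[B]$. It is *feasible* if the same holds with $\mathcal Q$ in place of $\mathcal Q[B]$. We call $B$ a *witness* if no set is $B$-feasible. Supersets of witnesses are witnesses.

**Lemma 4.1 (Main Lemma).** *Every task without a feasible set has a witness whose size is bounded in terms of $\mathcal F,\omega,\eta,j,p$.*

We combine this with the marking procedure of [17].

**Lemma 4.2.** *Let $\mathcal F$, $\omega$, and $\eta$ be as in Theorem 1.2. Given $G$ and $X$ with $\mathrm{ed}_{\mathcal F}(G-X)\le\eta$, one can in polynomial time delete all but $|X|^{O(1)}$ components of $G-X$ and compute the resulting decrease of $\mathrm{opt}$.*

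*Proof.* Let $b$ be the bound of Lemma 4.1 for $j=0$ and $p=h(2h+1)$. Let $f$ be the number of fragments over a fixed set of $b$ labels. Put $\theta=\theta(X)$ and $\mu=\omega|X|+f\theta+1$.

Consider every $B\subseteq X$ of size at most $b$ and every set $\mathcal Q^*$ of fragments with labels in $B$. Among the components $C$ of $G-X$ in which every optimal solution leaves a $\mathcal Q^*$-minor of $G\langle C\rangle$, mark $\mu$, or all of them if there are fewer. This takes polynomial time because the components have bounded treewidth.

Let $G'$ result from deleting the unmarked components, and let $\Delta$ be the sum of their optima. Clearly $\mathrm{opt}(G)\ge\mathrm{opt}(G')+\Delta$.

For the converse, let $S$ be an optimal solution of $G'$. Deleting $X$ and solving each component optimally is also a solution. Hence $S$ is non-optimal on at most $\omega|X|$ components of $G'-X$.

Call a fragment *rare* if its labels avoid $S$ and at most $\theta$ components of $G'-S-X$ contain it. Let $\mathcal Q$ be the set of rare fragments. Since $G'-S$ has no $K_{h,h}$-minor, every one-vertex fragment with $h$ labels from $X\setminus S$ is rare. So $\mathcal Q$ is saturated.

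Let $C$ be an unmarked component, labeled by its neighbors in $X\setminus S$. Suppose that all its optimal solutions leave a rare fragment. Lemma 4.1, applied to $(C,\mathcal Q,\emptyset,\mathrm{opt}(C))$, gives a witness $B$ of size at most $b$. As $C$ is unmarked, $\mu$ components were marked for $\mathcal Q[B]$. On more than $f\theta$ of them, $S$ is optimal and therefore leaves a member of $\mathcal Q[B]$. One of these fragments occurs in more than $\theta$ components, contradicting its rarity.

Thus every unmarked component $C$ has an optimal solution $Y_C$ that leaves no rare fragment. Add the components of the graphs $C-Y_C$ to $G'-S$ one at a time. By Lemma 3.2 the graph stays $\mathcal F$-free. Hence $\mathrm{opt}(G)\le\mathrm{opt}(G')+\Delta$. ∎

*Proof of Theorem 1.2.* Apply Lemma 4.2 and adjust the budget. In each remaining component with positive $\mathrm{ed}_{\mathcal F}$, find a vertex whose removal lowers that value and add it to $X$. For fixed $\eta$, exhaustive search does this in polynomial time.

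After $\eta$ rounds, $X$ is a solution whose size is polynomial in the original parameter. If the budget $W$ is at least $\omega|X|$, answer yes. Otherwise apply Theorem 1.1 with $k=W$. This is a polynomial compression into NP, and so yields a kernel. ∎

## 5 Ingredient 1: the weighted kernel by solution size

In this section $\mathcal F$ may contain disconnected graphs.

**Proposition 5.1 (Frank and Tardos [12]).** *Given $a\in\mathbb Q^d$ and $N\in\mathbb N$, one can compute in polynomial time $\bar a\in\mathbb Z^d$ with $\|\bar a\|_\infty\le2^{4d^3}N^{d(d+2)}$ such that $a\cdot z$ and $\bar a\cdot z$ have the same sign for all $z\in\mathbb Z^d$ with $\|z\|_1<N$.*

*Proof of Theorem 1.1.* Call a solution *small* if it has at most $k$ vertices. The approximation algorithm either shows that no small solution exists or finds a solution $X_0$ of size $O(k)$. Compute a rooted tree decomposition of $G-X_0$ of constant width $\tau$.

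**Step 1: few surviving neighbors.** For $A\subseteq X_0$ with $|A|=h$, an *$A$-connector* is a connected subgraph of $G-X_0$ adjacent to every vertex of $A$. We can find either $k+h$ disjoint $A$-connectors, or fewer than $k+h$ bags whose union meets all of them.

To do so, repeatedly choose a deepest node such that the remaining vertices in bags at or below it contain a connector, and discard those vertices. The connectors found are disjoint. Every connector meets the bag chosen in the first round that discards one of its vertices, since otherwise it would lie below a child of that node.

If there are $k+h$ disjoint connectors, every small solution meets $A$, as otherwise a $K_{h,h}$-minor survives. For all other $A$, mark the chosen nodes. Close the marked set under lowest common ancestors, which at most doubles its size. Each component of the tree minus the marked nodes now has at most two marked neighbors.

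Let $X$ be the union of $X_0$ and the marked bags, so $|X|=k^{O(1)}$. A component $C$ of $G-X$ has at most $2(\tau+1)$ neighbors in $X\setminus X_0$. Any $h$ of its neighbors in $X_0$ form a set that every small solution meets. Therefore

$$|N(C)\setminus S|\le u:=h+2\tau+1\quad\text{for every small solution }S.\tag{1}$$

**Step 2: few components.** For each fragment, mark $k+\theta(X)+1$ components of $G-X$ containing it, or all of them if there are fewer. Delete the unmarked components to obtain $G'$.

Let $S$ be a small solution of $G'$. Any fragment of an unmarked component whose labels avoid $S$ occurs in more than $\theta(X)$ marked components disjoint from $S$. Repeated use of Lemma 3.2 shows that $S$ is a solution of $G$. Conversely, solutions of $G$ restrict to solutions of $G'$ of no larger size or weight. Thus the two instances are equivalent, and (1) holds in $G'$.

**Step 3: tables.** For a label set $U$ with $|U|\le u$, the *$U$-profile* of a labeled graph is the set of its $h(2u+1)$-small minors with labels in $U$. By Lemma 3.1(b), replacing a subgraph whose neighbors lie in $U$ by one with the same $U$-profile does not affect $\mathcal F$-freeness. Up to renaming labels there are constantly many profiles. Fix a constant-size representative for each.

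For every component $C$ of $G'-X$, set $U\subseteq N(C)$ of size at most $u$, profile $\pi$, and integer $0\le i\le k$, compute

$$a(C,U,\pi,i)=\min\{w(Y):Y\subseteq V(C),\ |Y|=i,\ G'\langle C\rangle-Y\text{ has }U\text{-profile }\pi\}.$$

The profile condition is expressible in MSO, so this takes polynomial time. Discard entries for which no $Y$ exists. There are $k^{O(1)}$ entries.

Now consider the following question. Can one choose $S_X\subseteq X$ and, for each $C$, an entry with $U=N(C)\setminus S_X$, so that the following hold?

- The graph $G[X\setminus S_X]$, with the representatives of the chosen profiles attached according to their labels, is $\mathcal F$-free.
- $|S_X|$ plus the chosen cardinalities is at most $k$.
- $w(S_X)$ plus the chosen entries is at most $W$.

Such a choice gives a solution of $G'$ within both budgets. By (1), every such solution gives a valid choice.

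The question depends only on $k$, $G[X]$, the sets $N(C)$, and an indexed list of $d=k^{O(1)}$ numbers: the weights on $X$, the entries, and $W$. Apply Proposition 5.1 to this list with $N=d+1$. This preserves every comparison in the third condition and leaves numbers of $k^{O(1)}$ bits. We have obtained a polynomial compression into a language in NP. ∎

## 6 Ingredient 2: bounding minimal blocking sets

*Proof of Lemma 4.1.* We use induction on $\eta$, and for fixed $\eta$ on $j$, for all $p$ simultaneously. For each pair $(\eta,j)$ we treat connected graphs first. If $j<0$, the empty set is a witness. Let $(C,\mathcal Q,\Pi,k)$ be a task without a feasible set, and let $R$ be the set of labels used by $\Pi$.

**Case 1: $C$ is connected and $\mathcal F$-free.** Then $k\le j$. If $C$ has at most $p(j+1)$ distinct labels, they form a witness.

Otherwise choose a set $B_0$ of $p(j+1)$ labels, a vertex carrying each, and a minimal subtree $D$ of $C$ containing these vertices. Let $Z$ consist of the chosen vertices and the vertices of degree at least three in $D$. Then $|Z|\le2p(j+1)$.

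Deleting at most $j$ vertices outside $Z$ cuts $D$ into at most $j+1$ subtrees, and one of them carries $p$ labels from $B_0$. By saturation, every $B_0$-feasible set therefore meets $Z$.

For $z\in Z$, the task $(C-z,\mathcal Q,\Pi,k-w(z))$ has no feasible set and has parameters $(0,j-1,p)$. By induction it has a bounded witness $B_z$. Then $B_0\cup\bigcup_{z\in Z}B_z$ is a witness.

**Case 2: $C$ is connected and not $\mathcal F$-free.** Choose $r$ with $\mathrm{ed}_{\mathcal F}(C-r)\le\eta-1$. We have $k\le\mathrm{opt}(C-r)+j+\omega$. Induction applied to $(C-r,\mathcal Q,\Pi,k-w(r))$ gives a bounded set $B^-$ such that no $B^-$-feasible set contains $r$.

*Claim.* For every label set $U$ with $|U|<p$ there is a bounded set $B_U$ with the following property. If $Y$ is $B_U$-feasible and $r\notin Y$, then the component of $r$ in $C-Y$ carries a label from $B_U\setminus U$.

*Proof of the claim.* If $r$ has a label $x\notin U$, take $B_U=\{x\}$. Assume that all labels of $r$ lie in $U$. Put $C'=C\langle V(C)\setminus\{r\}\rangle$, so that the neighbors of $r$ receive the new label $r$.

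Apply Lemma 3.1(b) with $A=V(C')\setminus Y$, for every $Y\not\ni r$ and every minor of $C-Y$ in $\mathcal F\cup\Pi\cup\mathcal Q[U]$. This yields a set $\Pi'$ of $3p$-small graphs with labels in $R\cup U\cup\{r\}$ such that, for all $Y\not\ni r$,

$$C-Y\text{ has a minor in }\mathcal F\cup\Pi\cup\mathcal Q[U]\iff C'-Y\text{ has a minor in }\Pi'.\tag{2}$$

Let $\mathcal Q'$ consist of $\mathcal Q$ and the one-vertex graphs with label set $\{r,x\}$, for all labels $x\notin U$ of $C$. Then $(C',\mathcal Q',\Pi',k)$ is a task with parameters $(\eta-1,j+\omega,3p)$.

Suppose that $Y$ is feasible for this task. The component of $r$ in $C-Y$ carries only labels from $U$, so by (2) it has no $\mathcal Q$-minor. The other components are components of $C'-Y$, and have none either. By (2), there is also no minor in $\mathcal F\cup\Pi$. Hence $Y$ is feasible for the original task, a contradiction.

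By induction, the new task has a bounded witness $B'$. Put $B_U=(B'\setminus\{r\})\cup U$. If a $B_U$-feasible set $Y\not\ni r$ left no label of $B_U\setminus U$ in the component of $r$, it would be $B'$-feasible for the new task. This proves the claim.

Define $B_0=\emptyset$ and

$$B_{i+1}=B_i\cup\bigcup\{B_U:U\subseteq B_i,\ |U|<p\}.$$

The set $B_p$ has bounded size. Suppose that $Y$ is $B_p$-feasible and avoids $r$. By the claim and induction on $i\le p$, the component of $r$ carries $i$ distinct labels from $B_i$. For $i=p$ this contradicts saturation. So $B^-\cup B_p$ is a witness.

**Case 3: $C$ has components $C_1,\dots,C_m$.** Let $N$ be the number of $p$-small graphs with labels in $R$. In this case, the *profile* of a graph is the set of those $N$ graphs that are its minors. The profile of a disjoint union is a monotone function of the profiles of its parts.

For a profile $\pi$ and $0\le e\le j$, say that $C_i$ has the *option* $(\pi,e)$ if it has a solution $Y_i$ of weight at most $\mathrm{opt}(C_i)+e$ such that $C_i-Y_i$ has no $\mathcal Q$-minor and has profile contained in $\pi$. Each missing option describes a task on $C_i$ without a feasible set, with the complement of $\pi$ in the role of $\Pi$. By Cases 1 and 2, this task has a bounded witness.

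Group the components by their sets of options. There are boundedly many groups. Choose $j+N+1$ components from each group, or all of them if there are fewer. Let $B$ be the union of the witnesses for all missing options of all chosen components. We show that $B$ is a witness.

Suppose that $Y$ is $B$-feasible. The excesses $e_i=w(Y\cap V(C_i))-\mathrm{opt}(C_i)$ are nonnegative integers with sum at most $j$. By the choice of $B$, a chosen component $C_i$ has the option given by $e_i$ and the profile of $C_i-Y$. We may therefore change $Y$ on the chosen components so that they have no $\mathcal Q$-minor, without increasing any weight or profile.

Now let $C_i$ be unchosen. In its group, at least $N+1$ chosen components have excess zero. Form the disjoint union of their remainders one at a time. The profile can grow at most $N$ times. Thus one remainder, with profile $\pi$ say, adds nothing to the union of the preceding ones.

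That remainder shows that the group has the option $(\pi,0)$. Replace $Y$ on $C_i$ by a set realizing this option. The weight does not increase. Neither does the profile of $C-Y$, because adding a graph with profile contained in $\pi$ to the chosen remainders changes nothing.

Doing this for all unchosen components produces a feasible set, a contradiction. ∎

## 7 Lower bounds

In Sections 7.1–7.5, $\mathcal F$ is a finite family of connected graphs on at least two vertices with a planar member. Unspecified weights are $1$.

### 7.1 Selectors and a general reduction

**Lemma 7.1 (Selector).** *Let $\mathcal T$ be a subgraph-closed class, $P$ a graph, and $c\ge0$. Suppose that $K_{c+1,n_0}\notin\mathcal T$ for some $n_0$, while $\mathcal T$ contains the disjoint union of $P$ and $K_{c,n}$ for all $n$. For every $\ell\ge1$ one can construct a graph on $O(\ell^2)$ vertices with $\ell$ disjoint copies of $P$, called* ports, *such that:*

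*(a) every minimum deletion set to $\mathcal T$ leaves some port intact;*

*(b) for each port, some minimum deletion set removes all other ports and leaves the disjoint union of this port and a graph $K_{c,n}$.*

*Proof.* Put $q=|V(P)|$ and $n=\ell(n_0+q)$. Take ports $P_1,\dots,P_\ell$, independent sets $A_1,\dots,A_\ell$ of size $n$, and an independent set $Z$ of size $c$. Join each $A_i$ completely to all vertices outside $A_i\cup P_i$.

The set $A_i\cup P_i\cup Z$ has $n+q+c$ vertices and induces the graph in (b). Conversely, suppose that $D$ induces a member of $\mathcal T$ and $|D|\ge n+q+c$. Then $D$ has at least $n_0$ vertices in some $A_i$. So it has at most $c$ vertices outside $A_i\cup P_i$. It follows that $|D|=n+q+c$ and $P_i\subseteq D$. ∎

For the class of $\mathcal F$-free graphs, the lemma applies to every $\mathcal F$-free $P$. We take the largest $c$ for which all $K_{c,n}$ are $\mathcal F$-free.

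A *blocking set* is a vertex set contained in no optimal solution. Large minimal blocking sets in graphs of a union-closed class $\mathcal C$ are known to exclude polynomial kernels [16, 13]. We need a version for graphs that are only close to $\mathcal C$.

**Lemma 7.2.** *Suppose that for every $t\ge3$ one can construct, in time polynomial in $t$:*

- *a weighted graph $\Gamma_t$ and its optimum;*
- *a minimal blocking set $\{v_1,\dots,v_t\}$ of $\Gamma_t$;*
- *a set $Z_t$ of $O(1)$ vertices such that every disjoint union of copies of $\Gamma_t-Z_t$ lies in $\mathcal C$.*

*Then $\mathcal F$-Minor Deletion, with weight $1$ and the weights used by these graphs, has no polynomial kernel in the size of a $\mathcal C$-modulator, unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$.*

*Proof.* We reduce from Set Cover, which under this assumption has no polynomial kernel in the size of the universe [7]. Let $S_1,\dots,S_t\subseteq U$ be the sets and $\ell\le|U|$ the budget. Repeating sets if necessary, assume $t\ge3$. Let $q+1$ be the minimum order of a member of $\mathcal F$. Then $K_q$ is $\mathcal F$-free and $K_{q+1}$ is not.

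Take $\ell$ copies of $\Gamma_t$, and write $v_{a,i}$ for $v_i$ in copy $a$. For each $x\in U$, add a selector with ports $P_{x,1},\dots,P_{x,\ell}$ isomorphic to $K_q$. Join $P_{x,a}$ completely to $v_{a,i}$ whenever $x\notin S_i$. The budget is the sum of the optima of all copies and selectors. The selectors and the copies of $Z_t$ form a $\mathcal C$-modulator of size $O(|U|^3)$.

A solution within the budget is optimal on every copy and selector. It keeps some $v_{a,i_a}$ in each copy $a$, and for each $x$ it keeps some port $P_{x,a}$ intact. As no $K_{q+1}$ survives, $x\in S_{i_a}$. So these sets cover $U$.

Conversely, let $S_{i_1},\dots,S_{i_\ell}$ be a cover. In copy $a$, take an optimal solution containing all $v_{a,i}$ with $i\ne i_a$. For each $x$, choose $a$ with $x\in S_{i_a}$ and apply Lemma 7.1(b) to $P_{x,a}$. Every edge between a selector and a copy loses an endpoint, so the remaining graph is $\mathcal F$-free. ∎

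The next lemma generalizes the extra gadget of Dekker and Jansen [6].

**Lemma 7.3.** *Let $\mathcal B$ be a class of rooted $\mathcal F$-free graphs that contains $K_1$ and is closed under gluing at the root. There is a graph $M$ with distinct vertices $x,x'$ such that $M+xx'$ has an $\mathcal F$-minor, whereas attaching any members of $\mathcal B$ to $M$ at $x$ and $x'$ gives an $\mathcal F$-free graph.*

*Proof.* Call a graph *safe* if it stays $\mathcal F$-free however members of $\mathcal B$ are attached at its vertices. The edgeless graph on $h$ vertices is safe, and $K_h$ is not. So some safe graph $M_0$ becomes unsafe when an edge $xx'$ is added. Let $M$ be $M_0$ together with attachments that demonstrate this. Further attachments at $x$ and $x'$ keep $M$ $\mathcal F$-free, since $\mathcal B$ is closed under gluing. ∎

### 7.2 The first segment that cannot be repeated

In Sections 7.2–7.5, $\mathcal C$ is minor-closed and has unbounded $\mathrm{ed}_{\mathcal F}$.

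A *segment* is a connected graph with a left and a right terminal, possibly equal. The product of two segments identifies the right terminal of the first with the left terminal of the second. A *word* over a set of segments is a product of its members. Let $e$ be the segment consisting of one edge between its terminals. Minors of segments are required to be connected and to retain both terminals, which may be merged.

**Proposition 7.4** ([6, Lemma 7], in the form given in [4, Section 7.1])**.** *There is $H\in\mathcal F$, with a choice of terminals, such that $(He)^n\in\mathcal C$ for every $n$.*

**Lemma 7.5.** *Suppose that $\mathcal F$ contains no path. There are a finite set $\mathcal L\ni e$ of segments, a segment $y$ with left terminal $s$, and a non-terminal vertex $v$ of $y$ such that:*

*(a) every disjoint union of words over $\mathcal L\cup\{y\}$ lies in $\mathcal C$;*

*(b) all words over $\mathcal L$ are $\mathcal F$-free, but some word over $\mathcal L\cup\{y\}$ is not;*

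*(c) the terminals of $y$ are connected in $y-v$;*

*(d) both $y-v$ and $y-s$ are subgraphs of members of $\mathcal L$, with the surviving terminals in their places.*

*Proof.* Take $H$ from Proposition 7.4. List $e$ first, followed by all minors of the segment $H$ in nondecreasing order of their number of edges. Every disjoint union of words over this list is a minor of some $(He)^n$.

Words over $\{e\}$ are $\mathcal F$-free, and $H$ is not. Let $y$ be the first entry whose addition allows a word with an $\mathcal F$-minor, and let $\mathcal L$ be the set of earlier entries. This gives (a) and (b).

The segment $y$ is not a word over $\mathcal L$. In particular it is neither $e$ nor a single vertex, so it has a non-terminal vertex $v$. If $v$ separated the terminals, $y$ would be a product of two of its minors with fewer edges, both in $\mathcal L$. This gives (c). For (d), contract an edge incident with $v$ or with $s$, respectively. ∎

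### 7.3 Branching families

*Proof of Theorem 1.3, case 1.* The kernel, here and in the other cases, comes from Theorem 1.2. For the lower bound, take $\mathcal L,y,s,v$ from Lemma 7.5. Let

$$D=x_0\,y\,x_1\cdots y\,x_\kappa$$

have an $\mathcal F$-minor, where the $x_i$ are words over $\mathcal L$ and $\kappa\ge1$ is minimum. There are finitely many choices of $H$ and its terminals, so $\kappa$ is bounded in terms of $\mathcal F$. Write $v_i$ and $s_i$ for the copies of $v$ and $s$ in the $i$-th occurrence of $y$ in a word.

**Suppose $\kappa=1$.** Let $L$ be the product of all members of $\mathcal L$. All $L$-chains are $\mathcal F$-free, and hence so are all $L$-bouquets. Every word over $\mathcal L$ is, as a segment, a minor of an $L$-chain. We may therefore apply Lemma 7.3 to the class of graphs obtained by gluing words over $\mathcal L$ at one terminal each. This gives $M,x,x'$.

Form $\Gamma_t$ from $M$ and $(eD)^te$ by identifying the two terminals with $x$ and $x'$. The $t$ copies of $D$ are disjoint, so $\mathrm{opt}(\Gamma_t)\ge t$.

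For each $i$, delete $s_i$ and all $v_j$ with $j\ne i$. By Lemma 7.5(d), what remains is a subgraph of $M$ with a word over $\mathcal L$ attached at each of $x$ and $x'$. This is $\mathcal F$-free, so these sets are optimal solutions.

Deleting exactly $v_1,\dots,v_t$ leaves an $x$–$x'$ path outside $M$, and hence an $\mathcal F$-minor. So $\{v_1,\dots,v_t\}$ is a minimal blocking set. Apply Lemma 7.2 with $Z_t=V(M)$.

**Suppose $\kappa\ge2$.** Put $m=e\,x_0x_1\cdots x_\kappa\,e$ and $n=t+\kappa-2$. Let $\Gamma_t=(my)^nm$. Give $v_1,\dots,v_n$ weight $1$, and give every other vertex weight $\kappa+3$.

Deleting any $t-1$ of the $v_i$ leaves a subgraph of a word with only $\kappa-1$ occurrences of $y$. This is $\mathcal F$-free by the minimality of $\kappa$.

Conversely, let $Y$ be a solution with $q$ heavy vertices. Call an index $i$ *spoiled* if $Y$ has a heavy vertex in the $i$-th copy of $y$ or in an adjacent copy of $m$. Each heavy vertex spoils at most three consecutive indices. The unspoiled indices thus form at most $q+1$ intervals.

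In each interval at most $\kappa-1$ of the $v_i$ survive. Otherwise $D$ would be a minor, because $m$ contains each $x_i$ as a minor and $y-v$ still connects its terminals. Therefore

$$w(Y)\ge(\kappa+3)q+n-3q-(q+1)(\kappa-1)=t-1+q.$$

So the optimum is $t-1$, and $\{v_1,\dots,v_t\}$ is a minimal blocking set. Apply Lemma 7.2 with $Z_t=\emptyset$. ∎

### 7.4 Families containing a star or a path

*Proof of Theorem 1.3, case 2.* By Lemma 7.5(c), we can contract a path between the terminals of $y$ that avoids $v$. Hence $y$ has as a minor a single terminal with a pendant edge. It follows that $\mathcal C$ contains all caterpillar forests.

We simulate the triangle paths used for Vertex Cover in [5]. Let $d\ge2$ be largest such that $K_{1,d}$ is $\mathcal F$-free. Let $\Gamma_t$ be the caterpillar with spine

$$a_0\,a_0'\,b_0'\,b_0\;\,u_1\;\,a_1\,a_1'\,b_1'\,b_1\;\cdots\;u_t\;\,a_t\,a_t'\,b_t'\,b_t.$$

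Attach $d$ leaves to each $a_i'$ and each $b_i'$. Attach to each $u_i$ a leaf $v_i$ and $d-1$ further leaves. The vertices $a_i,a_i',b_i',b_i,v_i$ have weight $1$, and all others have weight $4$.

An optimal solution contains no heavy vertex. A heavy leaf at $a_i'$ or $b_i'$ can be replaced by its neighbor. The vertex $u_i$, or a heavy leaf at $u_i$, can be replaced by $\{b_{i-1},v_i,a_i\}$.

Let $J$ be the graph on the light vertices formed by the paths $a_ia_i'b_i'b_i$ and the triangles $b_{i-1}v_ia_i$. A set of light vertices is a solution exactly when it is a vertex cover of $J$. Indeed, an uncovered edge yields $K_{1,d+1}$, whereas a vertex cover leaves only stars with at most $d$ leaves.

The vertices of $J$ can be partitioned into $2t+3$ cliques: the triangles, the edges $a_i'b_i'$, and the vertices $a_0$ and $b_t$. For each $i$, the set

$$\{a_j,b_j':j<i\}\cup\{v_i\}\cup\{a_j',b_j:j\ge i\}$$

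is independent and has size $2t+3$. Without the vertices $v_i$, the graph $J$ is a path with independence number $2t+2$. Thus $\{v_1,\dots,v_t\}$ is a minimal blocking set, and Lemma 7.2 applies. ∎

*Proof of Theorem 1.3, case 3.* Let $P_r$ be the shortest path in $\mathcal F$, so $r\ge4$. By Proposition 7.4, $\mathcal C$ contains all disjoint unions of paths. Apply Lemma 7.3 to stars rooted at their centers, obtaining $M,x,x'$.

A *wire* is a path on $r+2$ vertices that begins with $a,a'$ and ends with $b',b$. These four vertices have weight $1$ and the others have weight $2$. A wire has optimum $2$, attained by $\{a,b'\}$ and by $\{a',b\}$. No optimal solution contains both $a$ and $b$.

We reduce from CNF-SAT, which has no polynomial compression in the number of variables unless $\mathsf{NP}\subseteq\mathsf{coNP/poly}$ [11]. For each variable, take a selector with two ports isomorphic to $M$, one for each literal.

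For a clause with $d$ literals, take vertices $b_0$ and $a_d$ and wires $1,\dots,d-1$, where wire $i$ runs from $a_i$ to $b_i$. Add the edges $b_{i-1}a_i$ for $1\le i\le d$, which makes the clause gadget a path. Join $b_{i-1}$ to $x$ and $a_i$ to $x'$ in the port of the $i$-th literal. The budget is the sum of the optima of the selectors and wires. The selectors form a $\mathcal C$-modulator of size linear in the number of variables.

A solution within the budget is optimal on each selector and wire, and contains no other vertex. For each variable, choose an intact port and declare its literal false. In a clause with $d$ literals, at most $d-1$ ends of wires are deleted. Hence some edge $b_{i-1}a_i$ survives. The port of the $i$-th literal cannot be intact, as otherwise $M+xx'$ would be a minor. So this literal is true.

Conversely, given a satisfying assignment, use Lemma 7.1(b) to keep exactly the ports of false literals. In each clause choose a true literal, say the $i$-th. Delete $\{a_j,b_j'\}$ from wire $j$ for $j<i$, and $\{a_j',b_j\}$ for $j\ge i$. The surviving ports acquire only pendant leaves at $x$ and $x'$. All other components are $\mathcal F$-free remainders of selectors or paths on fewer than $r$ vertices. ∎

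### 7.5 Pathwidth

Call a segment *$p$-linked* if it has a path decomposition of width at most $p$ with its left terminal in the first bag and its right terminal in the last. Products of $p$-linked segments are $p$-linked. Part (a) below is the classical three-branch argument; see [8].

**Lemma 7.6.** *Let $m$ be a segment of pathwidth $p$.*

*(a) If a graph contains three disjoint copies of $m$, any two of which are joined by a path avoiding the third, then its pathwidth exceeds $p$.*

*(b) If $z$ is a segment and $m\,e\,z\,e\,m$ has pathwidth at most $p$, then $z$ is $p$-linked.*

*Proof.* In a path decomposition of width at most $p$, every copy of $m$ has a *full* bag, consisting of $p+1$ vertices of that copy.

(a) Of three such bags, the middle one separates the other two. This contradicts the assumption.

(b) Take full bags for the two copies of $m$, and assume that the bag of the left copy comes first. The graph $z$ is connected to either copy by a path avoiding the other. Hence its vertices occur only strictly between these two bags. Keep the bags from the first full bag to the second. Replace the vertices of the left copy by the left terminal of $z$, and those of the right copy by its right terminal. This is the required decomposition. ∎

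*Proof of Theorem 1.4.* Let $\mathcal F$ be the obstruction set for pathwidth at most $\tau$. It is finite, its members are connected, and it contains a tree but no path. The kernel follows from [4], or from Theorem 1.2.

For the lower bound, take $\mathcal L,y,s,v$ from Lemma 7.5. Let $m$ be a word over $\mathcal L$ of maximum pathwidth $p\le\tau$. By Lemma 7.6(b), all members of $\mathcal L$ are $p$-linked. By Lemma 7.5(d), adding $v$ to every bag shows that $y$ is $(p+1)$-linked.

On the other hand, $y$ is not $\tau$-linked, since some word over $\mathcal L\cup\{y\}$ has pathwidth greater than $\tau$. Hence $p=\tau$. By Lemma 7.6(b), the word $D=m\,e\,y\,e\,m$ has pathwidth greater than $\tau$.

Let $\Gamma_t$ be the ring obtained by identifying the two terminals of $(De)^t$. It contains $t$ disjoint copies of $D$, so its optimum is at least $t$. Deleting $s_i$ and all $v_j$ with $j\ne i$ opens the ring and leaves a subgraph of a word over $\mathcal L$. These sets are therefore optimal solutions.

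Deleting exactly $v_1,\dots,v_t$ leaves the ring closed, and by Lemma 7.6(a) the pathwidth still exceeds $\tau$. So $\{v_1,\dots,v_t\}$ is a minimal blocking set. Apply Lemma 7.2, with $Z_t$ consisting of the identified terminal. All weights are $1$. ∎

### 7.6 Large weights and disconnected minors

*Proof of Theorem 1.5.* For item 1, let $\Gamma_t=K_{2,t}$, with weight $t$ on the two hubs and weight $1$ elsewhere. Its optimal feedback vertex sets are the sets of $t-1$ light vertices. So the light vertices form a minimal blocking set. Deleting one hub leaves a forest, and Lemma 7.2 applies.

For item 2, let $\lambda$ be the orientable genus, and put $q=4$ and $c=2$. For item 3, let $\lambda$ be the cyclomatic number, and put $q=2$ and $c=1$. In both cases $\lambda$ is monotone under subgraphs and additive over blocks; for genus, see [2]. Moreover,

$$\lambda(K_{q+1})=1,\qquad\lambda(K_q)=\lambda(K_{c,n})=0,\qquad\lambda(K_{c+1,n})\to\infty.$$

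Lemma 7.1 thus provides selectors for the class $\{\lambda\le g\}$ with ports $K_q$.

We give an OR-cross-composition [3]. Let $\varphi_1,\dots,\varphi_t$ be 3-CNF formulas over the same $n$ variables. Build the following graph.

- For each variable, take a selector with one port for each truth value.
- For each of the $O(n^3)$ possible clauses, take a selector with one port for each literal and a fourth port called *absent*.
- Join each literal port completely to the variable port that falsifies the literal.
- Add $t+g-1$ disjoint copies $Q_1,\dots,Q_{t+g-1}$ of $K_{q+1}$. For $i\le t$, choose $v_i\in Q_i$ and join it completely to the absent ports of the clauses of $\varphi_i$.

The budget is $t-1$ plus the sum of the optima of the selectors. The selectors form a modulator of size $O(n^3)$.

At most $g$ of the cliques $Q_i$ can stay intact. A solution within the budget is therefore optimal on all selectors and leaves exactly $g$ of these cliques intact. One of them is $Q_i$ with $i\le t$.

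By additivity, no two joined ports are both intact, and no intact port is joined to $v_i$. Choose an intact port in every selector. The chosen variable ports define an assignment. For each clause of $\varphi_i$, the chosen port is a literal port, and the assignment satisfies that literal. So $\varphi_i$ is satisfiable.

Conversely, suppose that $\varphi_i$ is satisfiable. Delete $v_j$ for all $j\le t$ with $j\ne i$. Using Lemma 7.1(b), keep the ports of a satisfying assignment, one true literal port for each clause of $\varphi_i$, and the absent port for every other clause. The remaining graph is the disjoint union of $g$ copies of $K_{q+1}$ and graphs with $\lambda=0$.

Thus the instance is positive exactly when some $\varphi_i$ is satisfiable. Its parameter is polynomial in $n$, so the lower bound follows from [3]. ∎

## 8 Discussion and further research

Theorem 1.3 leaves out two kinds of connected families with a planar member. The first contain both a path and a star, which means that their $\mathcal F$-free graphs have components of bounded size. For unit weights, elimination distance is known not to be the boundary for several of them [5, 14]. The second contain neither and are not branching. Theorem 1.4 handles pathwidth, but the general case is open.

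The main remaining problem is the classification for unit weights. In Section 7.3, weights enter only when $\kappa\ge2$, that is, when a chain can absorb at least one copy of a segment but not arbitrarily many. Pseudoforest Deletion is a natural first case to study.

Finally, Theorem 1.1 uses planarity to obtain bounded treewidth outside a solution. Does Weighted $\mathcal F$-Minor Deletion have a polynomial kernel for some family with no planar member?

## References

1. S. Arnborg, J. Lagergren, D. Seese. Easy problems for tree-decomposable graphs. *J. Algorithms*, 1991.
2. J. Battle, F. Harary, Y. Kodama, J. W. T. Youngs. Additivity of the genus of a graph. *Bull. Amer. Math. Soc.*, 1962.
3. H. L. Bodlaender, B. M. P. Jansen, S. Kratsch. Kernelization lower bounds by cross-composition. *SIAM J. Discrete Math.*, 2014.
4. M. Bougeret, E. Brandwein, I. Sau. Kernelization dichotomies for hitting minors under structural parameterizations. arXiv:2512.13210; extended abstract in STACS 2026.
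5. M. Bougeret, B. M. P. Jansen, I. Sau. Bridge-depth characterizes which minor-closed structural parameterizations of vertex cover admit a polynomial kernel. *SIAM J. Discrete Math.*, 2022.
6. D. Dekker, B. M. P. Jansen. Kernelization for feedback vertex set via elimination distance to a forest. *Discrete Appl. Math.*, 2024.
7. M. Dom, D. Lokshtanov, S. Saurabh. Kernelization lower bounds through colors and IDs. *ACM Trans. Algorithms*, 2014.
8. J. A. Ellis, I. H. Sudborough, J. S. Turner. The vertex separation and search number of a graph. *Inform. Comput.*, 1994.
9. M. Etscheid, S. Kratsch, M. Mnich, H. Röglin. Polynomial kernels for weighted problems. *J. Comput. Syst. Sci.*, 2017.
10. F. V. Fomin, D. Lokshtanov, N. Misra, S. Saurabh. Planar $\mathcal F$-deletion: approximation, kernelization and optimal FPT algorithms. FOCS 2012.
11. L. Fortnow, R. Santhanam. Infeasibility of instance compression and succinct PCPs for NP. *J. Comput. Syst. Sci.*, 2011.
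12. A. Frank, É. Tardos. An application of simultaneous Diophantine approximation in combinatorial optimization. *Combinatorica*, 1987.
13. A. Ghazy, J. Greilhuber, T. A. Hartmann. Exploring minimal blocking sets for kernelization lower bounds for $\mathcal F$-Minor Deletion. arXiv:2610.18719.
14. J. Greilhuber, R. Sharma. A dividing line for structural kernelization of Component Order Connectivity via distance to bounded pathwidth. arXiv:2603.22240.
15. A. Gupta, E. Lee, J. Li, P. Manurangsi, M. Włodarczyk. Losing treewidth by separating subsets. SODA 2019.
16. E.-M. C. Hols, S. Kratsch, A. Pieterse. Elimination distances, blocking sets, and kernels for vertex cover. *SIAM J. Discrete Math.*, 2022.
17. B. M. P. Jansen, A. Pieterse. Polynomial kernels for hitting forbidden minors under structural parameterizations. *Theoret. Comput. Sci.*, 2020.
18. J. M. Lewis, M. Yannakakis. The node-deletion problem for hereditary properties is NP-complete. *J. Comput. Syst. Sci.*, 1980.
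19. N. Robertson, P. D. Seymour. Graph minors. V. Excluding a planar graph. *J. Combin. Theory Ser. B*, 1986.
20. N. Robertson, P. D. Seymour. Graph minors. XIII. The disjoint paths problem. *J. Combin. Theory Ser. B*, 1995.
21. M. Włodarczyk. Losing treewidth in the presence of weights. arXiv:2410.06343.
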